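\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rev}{\mathcal{R}}
\newcommand{\lo}{\underline{\mathcal{R}}}
\newcommand{\up}{\overline{\mathcal{R}}}

\title{\bf Optimal Auctions of Profit Sharing Contracts\\ when the Buyers' Information is Unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller owns a resource of common value. Whoever acquires it develops it with hidden effort, and his payment may depend on the realized return. The seller does not know the buyers' information and maximizes the revenue that she can guarantee over all information structures and equilibria. We solve this problem for arbitrary risk attitudes, an arbitrary development technology, and an arbitrary bounded family of contracts, among all mechanisms in which only the winner transacts with the seller. The optimal guarantee is always approached by a \emph{proportional auction}: each buyer wins with probability proportional to his bid, and the winner's contract depends only on the sum of the bids. This guarantee equals the revenue of a seller who knows the least favorable information structure, and it is the value of a one-dimensional convex program. With $N$ buyers it is within $O(N^{-1/2})$ of what the seller could earn from the least favorable \emph{public} information. Finally, with risk neutral buyers, additive effort, and a smooth prior and cost, linear profit sharing is exactly optimal among all monotone contracts for every sufficiently large $N$. We give the optimal share in closed form.
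\end{abstract}

\section{Introduction}

Oil leases, mineral concessions, and some spectrum licenses are sold for an initial payment together with a share of what the winner later earns. Abhishek, Hajek, and Williams (2013) show that such a \emph{profit sharing contract} (PSC) raises the revenue of the second price and the English auctions, even when buyers are risk averse and values are interdependent. Their results fix the auction format and assume symmetric, positively dependent information. When the winner's effort is hidden, their general result covers only linear contracts with a small share. The design problem behind these comparisons remains: which auction, and which contracts, should the seller use?

If the seller knows the joint distribution of the buyers' signals, the answer is often a system of side bets tuned to that distribution (Cr\'emer and McLean, 1988). Abhishek et al.\ set such mechanisms aside by appeal to Wilson (1987). We make that concern the seller's objective. She knows the distribution of the resource's quality but not what the buyers know about it. She ranks mechanisms by their \emph{guarantee}, the lowest expected revenue over all information structures and equilibria. For a resource of pure common value, we show the following.

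\begin{enumerate}[(i)]
\item One auction format is optimal for every contracting problem. Buyers submit numbers, the winner is drawn with probability proportional to his number, and he signs a contract that depends only on the total. This holds for any utility function, any hidden-action technology, and any bounded family of contracts. Utility need not be transferable, so risk aversion and limited liability are covered. The optimal guarantee equals the revenue of a fully informed seller facing the worst information structure, and we give a one-dimensional formula for it (Proposition~\ref{p:main}).

\item Competition removes the cost of private information. As $N$ grows, the optimal guarantee converges to the value of an ordinary one-agent contracting problem under the least favorable public information (Proposition~\ref{p:large}). The rate is $N^{-1/2}$ and cannot be improved. Under constant absolute risk aversion, the limit is what the seller could earn from a single buyer with no information at all.

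\item In the principal-agent model of Abhishek et al., with risk neutral buyers and a smooth prior and cost, linear contracts are exactly optimal among all monotone contracts once $N$ is large enough. The auction and its revenue are explicit (Proposition~\ref{p:linear}). In a uniform-quadratic example this holds for every $N\ge2$. There the optimal auction with two buyers guarantees more than the second price auction with any fixed share and any number of buyers.
\end{enumerate}

\textbf{Related work:} Two sets of papers are closest to ours. The first concerns payments that depend on the realized return. Hansen (1985), Riley (1988), DeMarzo, Kremer, and Skrzypacz (2005), and Abhishek et al.\ (2013, 2015) compare payment forms within given auctions. McAfee and McMillan (1986) and Laffont and Tirole (1987) add hidden effort. The latter derive the optimal mechanism for risk neutral buyers with independent private types of known distribution. Wang, Wang, and Xu (2026) optimize over linear contracts when both sides exert effort, again with independent private types. Our formula for the share is the rent--efficiency tradeoff of Laffont and Tirole with a different hazard rate. Carroll (2015) obtains linear contracts from ignorance of an agent's technology; our seller knows the technology.

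The second set concerns revenue guarantees. Bergemann, Brooks, and Morris (2016) solve the case of two buyers and a binary common value, and Du (2018) guarantees the full surplus in the limit of many buyers. Brooks and Du (2021) introduce the proportional auction and prove that it is optimal for common values. Brooks, Du, and Feffer (2025) develop a version for asymmetric buyers. In these auctions the buyers are risk neutral and pay cash.

Our method builds on this second set. Lemmas~\ref{l:lower} and~\ref{l:upper} are instances of the two bounds of Brooks and Du (2024a), based on local deviations; see also Brooks and Du (2024b). They formulate the bounds for general preferences and show that they meet in particular applications, using a shifting argument in the case of quasilinear auctions. Signal distributions that depend on a sum appear in Brooks and Du (2023), and the coupling of the state with a Gamma variable in Section~\ref{s:linear} comes from Brooks and Du (2021). What is new here is that the proportional form survives, and the two bounds meet, for an arbitrary set of contracts and without transferable utility. Transfers then no longer force the worst-case signals to be independent, and we optimize over correlated signals instead.

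\textbf{Outline of this paper:} Section~\ref{s:model} sets up the model. Section~\ref{s:prop} establishes the optimality of proportional auctions. Section~\ref{s:large} treats many buyers, and Section~\ref{s:linear} solves the additive principal-agent model. Section~\ref{s:disc} discusses the assumptions, and Section~\ref{s:conc} concludes. The propositions are proved in the appendices.

\section{Model and Notation}\label{s:model}

There are $N\ge2$ buyers and one indivisible resource. Its quality is a random state $\Theta$, common to all buyers, with a known prior $\pi$ on an arbitrary measurable space. For a function $\eta$ of the state, write $\E[\eta]$ for $\E[\eta(\Theta)]$ and $\|\eta\|$ for $\E|\eta|$. Identities between such functions hold almost surely. The sale has two stages.

\begin{enumerate}[(i)]
\item \textbf{The auction stage}: Each buyer $n$ observes a signal $Y_n$. An \emph{information structure} is any joint distribution of $(\Theta,Y_1,\dots,Y_N)$ under which $\Theta$ has law $\pi$. The buyers know this distribution and the seller does not. The buyers send messages, and at most one of them is awarded a contract. The others pay nothing and have utility zero.

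\item \textbf{The profit sharing stage}: The winner takes possession and learns $\Theta$. He then chooses a hidden action $e$. A return $X$ is drawn from a distribution that depends only on $(\Theta,e)$, and he pays the seller $\phi(X)$, an amount that includes any initial payment. All buyers have the same von Neumann--Morgenstern utility $u(X-\phi(X),e)$, of any shape.
\end{enumerate}

A \emph{contract} consists of a schedule $\phi$ and a recommended action for each state. The action must be optimal for the winner, and as usual he follows the recommendation. A contract matters only through two measurable functions of the state: the seller's expected revenue $R(\theta)$ and the winner's expected utility $V(\theta)$. We identify it with the pair $(R,V)$. Not selling is the pair $(0,0)$.

Let $\K$ be the convex hull of $(0,0)$ and the contracts that the seller is permitted to use. A convex combination is a lottery, resolved before the winner acts. The permitted family could consist of one-time payments, of a fixed share of profits plus any initial payment, of debt or equity without cash, or of all schedules below a cap. A menu offered to the winner is also just a pair $(R,V)$.

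\begin{assumption}\label{a:main}
There is an $M$ such that $|R|,|V|\le M$ for all $(R,V)\in\K$. There are a contract $(R^\circ,V^\circ)\in\K$ and a number $v_0>0$ such that $V^\circ\ge v_0$ in every state.
\end{assumption}

The second part holds if the seller is able to give the resource away, with a subsidy if necessary. Assumption~\ref{a:main} is maintained throughout.

A \emph{mechanism} gives each buyer a measurable set of messages. For each profile of messages it specifies, measurably, winning probabilities that sum to at most one and a contract in $\K$ for each possible winner. Each buyer has an opt-out message with which he never wins. Dynamic auctions are included through their normal forms. ``Equilibrium'' means Bayes--Nash equilibrium and ``revenue'' means expected revenue.

The \emph{guarantee} of a mechanism with finitely many messages is the infimum of its revenue over all information structures and equilibria. The \emph{potential} of an information structure with countably many signals is the supremum of revenue over all mechanisms and equilibria. With finitely many messages and countably many signals, an equilibrium exists by the fixed point theorem of Glicksberg (1952). Hence no guarantee exceeds any potential.

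The contracting problem enters the analysis only through the function
\[
\Phi(\eta,\zeta)\triangleq\sup_{(R,V)\in\K}\E[\eta R+\zeta V],\qquad \eta,\zeta\in L^1(\pi).
\]
This is a one-agent problem, with state-dependent weights on the two parties. The function $\Phi$ is nonnegative, subadditive, and positively homogeneous, and $\Phi(\eta,\zeta)\le M(\|\eta\|+\|\zeta\|)$.

Finally, define
\[
m_k\triangleq\binom{k+N-1}{N-1},\qquad m(dx)\triangleq\frac{x^{N-1}}{(N-1)!}\,dx .
\]
The number $m_k$ counts the vectors of $N$ nonnegative integers with sum $k$. It increases in $k$, and $m_{k+1}=m_k(k+N)/(k+1)$. Integrals in $x$ are over $(0,\infty)$.

\section{The Proportional Auction}\label{s:prop}

We bound the guarantee of a proportional auction from below, bound the potential of a family of information structures from above, and then show that the bounds meet.

\subsection{A lower bound on revenue}

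A \emph{schedule of contracts} is a sequence $(R_k,V_k)_{k\ge1}$ in $\K$ that is constant from some index on. Put $(R_0,V_0)=(0,0)$. In the corresponding \emph{proportional auction}, each buyer bids $b_n\in\{0,1,\dots,B\}$. If the aggregate bid $k=\sum_n b_n$ is positive, buyer $n$ is selected with probability $b_n/k$ and receives the contract $(R_k,V_k)$. Bidding zero is opting out.

For $C>0$ and $k\ge0$, define
\begin{equation}\label{e:Lk}
\Lambda_k\triangleq R_k+C(V_{k+1}-V_k)+\frac{C(N-1)}{k+1}V_{k+1}.
\end{equation}

\begin{lemma}\label{l:lower}
Suppose the schedule is constant from index $B\ge1$ on. Under every information structure, every equilibrium of the proportional auction has revenue at least $\E[\inf_k\Lambda_k]-CNM/(B+1)$.
\end{lemma}
\begin{proof}
Consider the deviation in which buyer $n$ adds one to his bid whenever it is below $B$. Adding one changes his utility by
\[
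D_n=\frac{b_n+1}{k+1}V_{k+1}-\frac{b_n}{k}V_k,
\]
where the last term is zero if $k=0$. In equilibrium $\E[D_n\mathbf 1_{\{b_n<B\}}]\le0$. If $b_n=B$, then $k\ge B$ and $V_{k+1}=V_k$, so $|D_n|=(k-b_n)|V_k|/(k(k+1))\le M/(B+1)$. Therefore $\E[D_n]\le M/(B+1)$. The claim follows because $R_k+C\sum_nD_n=\Lambda_k$.
\end{proof}

Let $\lo_C$ be the supremum of $\E[\inf_k\Lambda_k]$ over all schedules. Since $B$ can be arbitrarily large, proportional auctions can guarantee any amount below $\lo_C$.

\subsection{An upper bound on revenue}\label{s:upper}

A \emph{signal law} is a sequence $(\psi_k)_{k\ge0}$ of nonnegative functions of the state with $\sum_km_k\psi_k=1$. It defines an information structure in which signals are nonnegative integers, and the profile $\mathbf y$ has probability $\psi_{|\mathbf y|}(\theta)$ in state $\theta$, where $|\mathbf y|=\sum_ny_n$. The signals are in general correlated. Define
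\[
\up_C(\psi)\triangleq\sum_{k\ge0}m_k\,\Phi\big(\psi_k,\,C(\psi_k-\psi_{k+1})\big).
\]

\begin{lemma}\label{l:upper}
For every $C>0$, the potential of a signal law $\psi$ is at most $\up_C(\psi)$.
\end{lemma}
\begin{proof}
Fix a mechanism and an equilibrium. Let $r(\mathbf y)$ and $v_n(\mathbf y)$ be the revenue and buyer $n$'s utility, as functions of the state, when the buyers act as if their signals were $\mathbf y$. Buyer $n$ does not gain by opting out at signal $0$, nor by imitating signal $j$ at signal $j+1$. Thus
\[
\sum_{\mathbf y:\,y_n=0}\E[\psi_{|\mathbf y|}v_n(\mathbf y)]\ge0,\qquad
\sum_{\mathbf y:\,y_n=j+1}\E[\psi_{|\mathbf y|}v_n(\mathbf y)]\ge\sum_{\mathbf y:\,y_n=j}\E[\psi_{|\mathbf y|+1}v_n(\mathbf y)].
\]
Adding these over $j\ge0$ gives $\sum_{\mathbf y}\E[(\psi_{|\mathbf y|}-\psi_{|\mathbf y|+1})v_n(\mathbf y)]\ge0$. The sums converge absolutely because $m_k\le m_{k+1}$. Revenue is therefore at most
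\[
\sum_{\mathbf y}\E\Big[\psi_{|\mathbf y|}\,r(\mathbf y)+C(\psi_{|\mathbf y|}-\psi_{|\mathbf y|+1})\sum_nv_n(\mathbf y)\Big].
\]
At most one buyer receives a contract, so $(r(\mathbf y),\sum_nv_n(\mathbf y))$ is an average of elements of $\K$. Each term is then bounded by the corresponding value of $\Phi$.
\end{proof}

The two lemmas are complementary. Under a proportional auction, the buyers' total gain from raising their bids depends only on the aggregate bid. Under a signal law, every buyer's utility receives the same weight in the seller's problem, so she gains nothing from choosing who wins.

\subsection{Optimality}

Let $\Psi$ be the set of continuously differentiable curves $\psi:[0,\infty)\to L^1(\pi)$ with $\psi(x)\ge0$, $\int\psi(x)\,m(dx)=1$, and $\int\|\psi'(x)\|\,m(dx)<\infty$. These are the continuous counterparts of signal laws. Define
\begin{equation}\label{e:value}
J(\psi)\triangleq\int\Phi\big(\psi(x),-\psi'(x)\big)\,m(dx),\qquad \Rev_N\triangleq\inf_{\psi\in\Psi}J(\psi).
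\end{equation}
This is a convex program in one ``time'' variable, and $N$ enters only through the weight $m$. The next lemma is used in all three appendices.

\begin{lemma}\label{l:parts}
Let $(R(x),V(x))_{x>0}$ be a curve in $\K$ such that, in the supremum norm, $R$ is continuous and $V$ is continuously differentiable with bounded derivative. Put
\begin{equation}\label{e:Lx}
\Lambda(x)\triangleq R(x)+V'(x)+\frac{N-1}{x}V(x).
\end{equation}
Then $J(\psi)\ge\int\E[\psi(x)\Lambda(x)]\,m(dx)$ for every $\psi\in\Psi$.
\end{lemma}
\begin{proof}
By the definition of $\Phi$, $J(\psi)\ge\int\E[\psi R-\psi'V]\,m(dx)$. Integrate the second term by parts. All integrals converge absolutely because $N\ge2$. The boundary terms are at most $Mx^{N-1}\|\psi(x)\|$ in absolute value. This vanishes at zero, and it tends to zero along a sequence $x\to\infty$ because it is integrable.
\end{proof}

Proposition~\ref{p:main} is our main result. The proof is in Appendix~\ref{ap:main}.

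\begin{proposition}\label{p:main}
The following statements hold for every $\epsilon>0$:
\begin{enumerate}[(i)]
\item There is a proportional auction with finitely many bids whose revenue is at least $\Rev_N-\epsilon$ in every equilibrium under every information structure.
\item There is a signal law under which no equilibrium of any mechanism has revenue above $\Rev_N+\epsilon$.
\end{enumerate}
In particular, the supremum of all guarantees and the infimum of all potentials both equal $\Rev_N$, and the supremum may be restricted to proportional auctions.
\end{proposition}

Thus the choice of auction format is separated from the choice of contracts. Risk aversion, moral hazard, and restrictions on payments determine which contract goes with which aggregate bid. They never call for a different way of selecting the winner.

\section{Many Buyers}\label{s:large}

For a nonnegative $\rho\in L^1(\pi)$, define
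\[
S(\rho)\triangleq\sup\{\E[\rho R]:(R,V)\in\K,\ \E[\rho V]\ge0\}.
\]
If $\E[\rho]=1$, this is the classical second-best revenue: the seller makes a take-it-or-leave-it offer to one buyer, and both have the belief $\rho\,d\pi$. A public signal is a countable family of functions $\rho_j\ge0$ with $\sum_j\rho_j=1$, where $\rho_j(\theta)$ is the probability of realization $j$ in state $\theta$. The revenue under the least favorable public signal is
\[
\Rev_\infty\triangleq\inf_{(\rho_j)}\sum_jS(\rho_j).
\]
No private information appears in this quantity. The next proposition shows that the seller can nevertheless guarantee it in the limit. The proof is in Appendix~\ref{ap:large}.

\begin{proposition}\label{p:large}
For every $N\ge2$,
\[
0\le\Rev_\infty-\Rev_N\le\frac{8M^2}{v_0\sqrt{N-1}}.
\]
\end{proposition}

With risk neutral buyers and cash payments, $\Rev_\infty$ is the full surplus, and we recover the limit theorem of Du (2018). With risk aversion and hidden effort, the full surplus is generally out of reach. What remains in the limit is the ordinary tradeoff between insurance and incentives.

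\begin{example}
Let the buyers have utility $(1-\exp(-\gamma W))/\gamma$, where $\gamma>0$, $W=X-\phi(X)-c(e)$, and the return $X$ and the cost $c$ are bounded. The seller may use any schedule $\phi$ from a uniformly bounded family and add a fee $t\in[-T,T]$, where $T$ is large. A fee does not affect the optimal action. Given a belief with density $\rho$, the largest acceptable fee is the certainty equivalent of $W$. Charging it yields
\[
\Pi_\phi(\rho)=\E[\rho\,\phi(X)]-\gamma^{-1}\ln\E[\rho\exp(-\gamma W)].
\]
Since $1-\exp(z)\le-z$, every fee gives $\E[\rho(R+V)]\le\Pi_\phi(\rho)$. Lotteries therefore do not help, and $S(\rho)=\max\{0,\sup_\phi\Pi_\phi(\rho)\}$. Each $\Pi_\phi$ is convex in $\rho$, so Jensen's inequality gives $\Rev_\infty=S(1)$. Whatever the buyers know, the seller can guarantee, up to $O(N^{-1/2})$, the optimal revenue from a buyer who knows only the prior.
\end{example}

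\section{Principal-Agent Relationship and Linear PSCs}\label{s:linear}

We now solve \eqref{e:value} in the additive model of McAfee and McMillan (1986) and Abhishek et al.\ (2013). Primes denote derivatives of real functions of one variable.

\begin{assumption}\label{a:lin}
The winner's utility is $X-\phi(X)-c(e)$, and $X=\Theta+e+\xi$. The noise $\xi$ is bounded, independent, has mean zero, and is realized after the effort is chosen. The state has distribution function $F$ and a positive $C^2$ density $f$ on $[\theta_0,\theta_1]\subset[0,\infty)$. Effort lies in $[0,\bar e]$. The cost $c$ is $C^4$, with $c(0)=c'(0)=0$, $c''>0$, and $c'(\bar e)>1$. The seller may use every $\phi$ such that $\phi(X)$ and $X-\phi(X)$ are nondecreasing, subject to a cap on $|\phi|$ over the range of $X$.
\end{assumption}

The cap serves only to satisfy Assumption~\ref{a:main}. We take it large enough to admit the bounded schedule constructed below; its value then plays no role. The permitted contracts include one-time payments, debt, equity, and sharing of positive profits only. They also include the \emph{profit and loss sharing contract} (PLSC) with initial payment $P$ and share $\alpha$, for which $\phi(X)=P+\alpha(X-P)$.

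Let $g(x)=x^{N-1}\exp(-x)/(N-1)!$ be the Gamma density, let $G$ be its distribution function, and let $Z$ have density $g$. Define
\[
w(x)\triangleq F^{-1}(G(x)),\qquad h(x)\triangleq w'(x)=\frac{g(x)}{f(w(x))},\qquad H(t)\triangleq\max_{e}\{e-c(e)-t\,c'(e)\}\quad(t\ge0).
\]
Then $w(Z)$ has the law of $\Theta$. The function $H$ is nonnegative, bounded, and continuous, and the full surplus is $\E[\Theta]+H(0)$.

By the implicit function theorem there is a $t_0>0$ such that, for $t\in[0,t_0]$, the maximizer $e^*(t)$ is unique, interior, and $C^2$ in $t$. Fix any such $t_0$. A PLSC induces this effort if its share is $1-c'(e^*(t))$, which equals $t\,c''(e^*(t))\in[0,1)$. When $\sup h\le t_0$, define
\begin{equation}\label{e:share}
\alpha(x)\triangleq1-c'\big(e^*(h(x))\big),\qquad\beta\triangleq1-\alpha,\qquad\mu\triangleq1+\frac{(g\beta)'}{g}.
\end{equation}
Call the problem \emph{regular} if $\sup h\le t_0$ and $\mu$ is nonincreasing. The next proposition is proved in Appendix~\ref{ap:linear}.

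\begin{proposition}\label{p:linear}
The following statements hold under Assumption~\ref{a:lin}:
\begin{enumerate}[(i)]
\item For given $F$ and $c$, the problem is regular for all sufficiently large $N$.
\item For every $N\ge2$,
\begin{equation}\label{e:closed}
\Rev_N\le\E[\Theta]+\E[H(h(Z))],
\end{equation}
with equality if the problem is regular.
\item Suppose the problem is regular. Consider the proportional auction with bids in $[0,\infty)$ in which, at aggregate bid $x>0$, the winner signs the PLSC with the share $\alpha(x)$ in \eqref{e:share} and the initial payment $P(x)$ in \eqref{e:price}. Its revenue is at least $\Rev_N$ in every equilibrium under every information structure. Proportional auctions with finitely many bids that use only lotteries over PLSCs and no sale guarantee any amount below $\Rev_N$.
\item If the seller may use only one-time payments, her optimal guarantee is at most $\E[(w(Z)+H(0)-h(Z))^+]$. This is strictly less than the right side of \eqref{e:closed}.
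\end{enumerate}
\end{proposition}

We make three observations.
\begin{enumerate}[(i)]
\item For $N=1$ we would have $g=1-G$, and $h$ would be the inverse hazard rate $(1-F)/f$ of Laffont and Tirole. For $N\ge2$, $h$ vanishes at both ends. The seller takes her largest share at intermediate aggregate bids, and that share is of order $N^{-1/2}$.
\item Effort under a PLSC does not depend on the winner's beliefs. The guarantee in part~(iii) therefore holds whatever he learns before acting, and for any mean-zero noise.
\item We have $H(0)-H(t)\ge t/2$ for small $t$, and $\E[h(Z)]$ is of the order of $\int g^2=\binom{2N-2}{N-1}2^{1-2N}$. By \eqref{e:closed}, the rate $N^{-1/2}$ in Proposition~\ref{p:large} cannot be improved.
\end{enumerate}

\begin{example}
Let $\Theta$ be uniform on $[0,1]$, $c(e)=e^2/2$, and $\bar e=2$. For $t\le t_0=1/2$ we have $e^*(t)=1-t$ and $H(t)=(1-t)^2/2$. Here $h=g\le\exp(-1)$, so the optimal share is simply
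\[
\alpha(x)=g(x).
\]
Moreover $\mu=(N-1)/x-2g'$, and $x^2g''=g\,[(x-N+1)^2-(N-1)]$. Hence $x^2\mu'\le-(N-1)(1-2g)<0$, and the problem is regular for every $N\ge2$. The optimal guarantee is $1-\int g^2+\frac12\int g^3$. For two buyers it equals $85/108\approx0.787$, out of a full surplus of $1$. One-time payments guarantee at most $3/4$.

Compare the second price auction followed by a PLSC with a fixed share $1-\beta$. Let the signals be independent with distribution function $y^{1/N}$ on $[0,1]$, and let $\Theta=\max_nY_n$, as in Bergemann, Brooks, and Morris (2017). A winner who pays $P$ obtains $\beta(\Theta-P)+\beta^2/2$. As in Bulow and Klemperer (2002), bidding $Y_n+\beta/2$ is an equilibrium: a buyer gains from winning if his signal is highest, and breaks even otherwise. The winner's rent is $\beta$ times the gap between the two highest signals. This gap has mean $N/(4N-2)>1/4$, so revenue is less than
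\[
\tfrac12+\beta-\tfrac12\beta^2-\tfrac14\beta\le\tfrac{25}{32}\approx0.781 .
\]
No fixed share and no number of buyers allows this auction to match the optimal guarantee with two buyers.
\end{example}

\section{Discussion}\label{s:disc}

\noindent\textbf{Payments by losing buyers:} For risk neutral buyers, excluding cash payments by losers costs nothing, provided that pure cash charges of any size count as permitted contracts. Take a finite mechanism that also charges each participating buyer $n$ an amount $t_n$ that depends on the messages. With probability $1-\delta$, run it without these charges. With probability $\delta/N$ each, select buyer $n$ and charge him $(1-\delta)Nt_n/\delta$ without giving him the resource. Every payoff is multiplied by $1-\delta$, so the equilibria are unchanged. Proposition~\ref{p:main}, applied to a bounded family containing the contracts used, then shows that proportional auctions do as well up to any $\epsilon$. In this form it contains the optimality theorem of Brooks and Du (2021), up to $\epsilon$. The bound \eqref{e:closed} also covers such charges.

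For risk averse buyers the restriction is substantive, since transfers to and from losers can be used for screening (Maskin and Riley, 1984). We always exclude fines on losers that depend on the winner's return, as in Mezzetti (2007).

\medskip\noindent\textbf{Other objectives:} The proofs of Propositions~\ref{p:main} and~\ref{p:large} never use that $R$ is money. It can be any bounded payoff of the seller, measured relative to not selling. The results thus apply to a risk averse seller, to a government that values output as well as receipts, and to the procurement of a project with a common cost.

\medskip\noindent\textbf{Limits of the analysis:} We assume pure common values, whereas Abhishek et al.\ (2013) also allow private components. In the general model the winner learns $\Theta$ before acting. Any further uncertainty may be resolved after he acts, but his action does not depend on inferences from the bidding. Finally, Proposition~\ref{p:main} gives $\epsilon$-optimal auctions, which may use lotteries over contracts. We construct an exactly optimal auction only in Section~\ref{s:linear}.

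\section{Conclusions}\label{s:conc}

A seller of a common value resource who does not know the buyers' information needs only one auction format, whatever the buyers' attitude to risk and whatever contracts she can write. She selects the winner in proportion to the bids and lets the aggregate bid set the contract. With many buyers, private information ceases to cost her anything, and only the one-agent contracting problem remains. In the smooth additive model with sufficiently many risk neutral buyers, the contracts she needs are linear.

\appendix

\section{Proof of Proposition \ref{p:main}}\label{ap:main}

We show that the bounds of Lemmas~\ref{l:lower} and~\ref{l:upper} meet as $C\to\infty$. We use the minimax theorem of Fan (1953) in the following form. If a real function $L(s,\sigma)$ is affine in $s$ on a convex set, and affine and continuous in $\sigma$ on a compact convex subset of a Hausdorff topological vector space, then $\sup_s\min_\sigma L=\min_\sigma\sup_sL$.

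\begin{lemma}\label{l:minimax}
For each $C>0$ there are nonnegative functions $(\psi_k)_{k\ge0}$ and $\sigma_\infty$, with $\sum_km_k\psi_k+\sigma_\infty=1$, such that
\begin{align}
\sum_{k\ge1}m_k\Phi\big(\psi_k,C(\psi_{k-1}-\psi_k)\big)+\Phi(\sigma_\infty,0)&\le\lo_C,\label{e:dual}\\
\sum_{k\ge0}\frac{N-1}{k+1}\,m_k\|\psi_k\|&\le\frac{2M}{Cv_0}.\label{e:small}
\end{align}
\end{lemma}
\begin{proof}
Consider the sequences $\sigma=(\sigma_k)_{k\ge0}$ of nonnegative functions of the state with $\sum_k\sigma_k\le1$. They form a convex set that is compact in the product of the weak topologies of $L^2(\pi)$. Put $\sigma_\infty=1-\sum_k\sigma_k$. For a schedule $s$ with final contract $(R_\infty,V_\infty)$, let
\[
L(s,\sigma)\triangleq\sum_{k\ge0}\E[\sigma_k\Lambda_k]+\E[\sigma_\infty R_\infty]=\E[R_\infty]+\sum_{k\ge0}\E[\sigma_k(\Lambda_k-R_\infty)].
\]
By \eqref{e:Lk}, $\Lambda_k\to R_\infty$ uniformly in the state. Hence $L$ is continuous in $\sigma$, and $\lo_C\le M$. Also $\min_\sigma L=\E[\inf_k\Lambda_k]$, as is seen by selecting in each state the first index that comes within a given tolerance of the infimum. The schedules form a convex set and $L$ is affine in each argument. The minimax theorem therefore gives a $\sigma$ with $L(s,\sigma)\le\lo_C$ for all $s$.

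Put $\psi_k=\sigma_k/m_k$. Using $m_{k+1}=m_k(k+N)/(k+1)$ and $R_0=V_0=0$, we obtain
\[
L(s,\sigma)=\sum_{k\ge1}m_k\E\big[\psi_kR_k+C(\psi_{k-1}-\psi_k)V_k\big]+\E[\sigma_\infty R_\infty].
\]
Since $m_k\le Nm_{k-1}$, the series converges absolutely and uniformly in $s$. Any finite number of initial contracts, and the final contract, can be chosen independently. Taking the supremum over $s$ gives \eqref{e:dual}.

For the constant schedule $(R^\circ,V^\circ)$ we have $\Lambda_k\ge-M+Cv_0(N-1)/(k+1)$ for all $k\ge0$, and $R_\infty\ge-M$. Together with $L\le\lo_C\le M$, this gives \eqref{e:small}.
\end{proof}

Inequality \eqref{e:dual} involves backward differences, while $\up_C$ involves forward differences. The next lemma passes from one to the other by averaging translates of $\psi$. Averaging loses some probability near $k=0$, and \eqref{e:small} shows that the loss is small.

\begin{lemma}\label{l:smooth}
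For each $C\ge2$ there is a signal law $\widetilde\psi$ with
\[
\up_C(\widetilde\psi)\le\lo_C+\frac{3M+4M^2/v_0}{\sqrt C}.
\]
\end{lemma}
\begin{proof}
Take $\psi$ and $\sigma_\infty$ from Lemma~\ref{l:minimax}, and write $\Phi_k=\Phi(\psi_k,C(\psi_{k-1}-\psi_k))\ge0$. Let $I=\lceil\sqrt C\rceil$ and $\bar\psi_k=\frac1I\sum_{j=0}^{I-1}\psi_{k+j}$. Then
\[
\bar\psi_k=\frac1I\sum_{j=1}^I\psi_{k+j}+\frac{\psi_k-\psi_{k+I}}I,\qquad
\bar\psi_k-\bar\psi_{k+1}=\frac1I\sum_{j=1}^I(\psi_{k+j-1}-\psi_{k+j}).
\]
By subadditivity,
\[
\Phi\big(\bar\psi_k,C(\bar\psi_k-\bar\psi_{k+1})\big)\le\frac1I\sum_{j=1}^I\Phi_{k+j}+\frac MI\big(\|\psi_k\|+\|\psi_{k+I}\|\big).
\]
Multiply by $m_k$, use $m_k\le m_{k+j}$, and sum. With $\up_C$ defined by the same formula for unnormalized sequences, this gives
\begin{equation}\label{e:bar}
\up_C(\bar\psi)\le\sum_{k\ge1}m_k\Phi_k+\frac{2M}I.
\end{equation}

Set $m_k=0$ for $k<0$. The probability lost by averaging is
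\[
\nu\triangleq\sum_km_k(\psi_k-\bar\psi_k)=\sum_k\psi_k\,\frac1I\sum_{j=0}^{I-1}(m_k-m_{k-j})\ge0.
\]
For $k\ge0$, the increment $m_k-m_{k-1}=\binom{k+N-2}{N-2}$ is nondecreasing in $k$ and equals $m_k(N-1)/(k+N-1)$. Thus $m_k-m_{k-j}\le Im_k(N-1)/(k+1)$ for $j<I$. By \eqref{e:small}, $\|\nu\|\le2MI/(Cv_0)$.

We restore the missing probability with a slowly decaying sequence. Let $\eta=\nu+\sigma_\infty$, $r=1-C^{-2}$, and
\[
\widetilde\psi_k\triangleq\bar\psi_k+(1-r)^Nr^k\eta.
\]
Since $\sum_km_k(1-r)^Nr^k=1$, this is a signal law. By subadditivity and homogeneity,
\[
\up_C(\widetilde\psi)\le\up_C(\bar\psi)+\Phi(\eta,\eta/C)\le\up_C(\bar\psi)+\Phi(\sigma_\infty,0)+M\|\nu\|+M/C.
\]
Now apply \eqref{e:bar}, \eqref{e:dual}, and $\sqrt C\le I\le2\sqrt C$.
\end{proof}

\begin{lemma}\label{l:poisson}
For every $C>0$ and every signal law $(\psi_k)$, we have $\lo_C\le\Rev_N\le\up_C(\psi)$.
\end{lemma}
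\begin{proof}
Let $Q_k(x)=\exp(-Cx)(Cx)^k/k!$ and $Q_{-1}=0$. These Poisson weights satisfy
\[
Q_k'=C(Q_{k-1}-Q_k),\qquad\frac{CQ_k(x)}{k+1}=\frac{Q_{k+1}(x)}x,\qquad C^N\!\int Q_k(x)\,m(dx)=m_k.
\]
Given a schedule, put $(R(x),V(x))=\sum_kQ_k(x)(R_k,V_k)$. This lies in $\K$ because the schedule takes finitely many values. The first two identities and $V_0=0$ show that $\Lambda(x)$ in \eqref{e:Lx} equals $\sum_kQ_k(x)\Lambda_k$, which is at least $\inf_k\Lambda_k$. By Lemma~\ref{l:parts}, $J\ge\E[\inf_k\Lambda_k]$ on $\Psi$. Hence $\lo_C\le\Rev_N$.

Given a signal law, put $\widehat\psi(x)=C^N\sum_kQ_k(x)\psi_k$. Then
\[
-\widehat\psi'(x)=C^N\sum_kQ_k(x)\,C(\psi_k-\psi_{k+1}).
\]
The third identity shows that $\widehat\psi\in\Psi$. Together with subadditivity, it also gives $J(\widehat\psi)\le\up_C(\psi)$.
\end{proof}

We can now prove Proposition~\ref{p:main}. Choose $C$ so that the error in Lemma~\ref{l:smooth} is less than $\epsilon/2$. Lemmas~\ref{l:smooth} and~\ref{l:poisson} give
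\[
\Rev_N-\epsilon/2<\lo_C\le\Rev_N\le\up_C(\widetilde\psi)<\Rev_N+\epsilon/2.
\]
Part (i) follows from Lemma~\ref{l:lower}, with a nearly optimal schedule and $B$ large. Part (ii) follows from Lemma~\ref{l:upper}. \hfill\qedsymbol

\section{Proof of Proposition \ref{p:large}}\label{ap:large}

Let all buyers observe a public signal $(\rho_j)$ and nothing else, and take an equilibrium of the auction in Proposition~\ref{p:main}(i). Conditional on realization $j$, the bids are independent of the state. The revenue and the sum of the buyers' utilities therefore form a pair $(R,V)\in\K$. Each buyer can opt out, so $\E[\rho_jV]\ge0$. Total revenue is thus at most $\sum_jS(\rho_j)$, which proves $\Rev_N\le\Rev_\infty$.

For the other inequality, fix $\psi\in\Psi$ and let
\[
A\triangleq\int\frac{N-1}x\,\|\psi(x)\|\,m(dx).
\]
Lemma~\ref{l:parts}, applied to the constant curve $(R^\circ,V^\circ)$, gives $A\le(J(\psi)+M)/v_0$.

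We turn $\psi$ into a public signal by observing $\ln x$ coarsely. Put $\delta=(N-1)^{-1/2}\le1$. For integers $j$, let $\chi_j(x)=\max\{0,1-|\delta^{-1}\ln x-j|\}$. Then $\sum_j\chi_j=1$, and $\sum_j|\chi_j'(x)|=2/(\delta x)$ almost everywhere. Define
\[
\rho_j\triangleq\int\chi_j\psi\,m(dx),\qquad
\zeta_j\triangleq-\int\chi_j\psi'\,m(dx)=\int\Big(\chi_j'+\frac{N-1}x\chi_j\Big)\psi\,m(dx).
\]
The family $(\rho_j)$ is a public signal, and the definition of $\Phi$ gives $\sum_j\Phi(\rho_j,\zeta_j)\le J(\psi)$.

Let $\lambda_j=(N-1)\exp(-j\delta)$. On the support of $\chi_j$ we have $|\lambda_j-(N-1)/x|\le2\delta(N-1)/x$. Consequently,
\[
\sum_j\|\zeta_j-\lambda_j\rho_j\|\le\Big(\frac2{\delta(N-1)}+2\delta\Big)A=\frac{4A}{\sqrt{N-1}}.
\]
Since $\lambda_j\ge0$, we have $S(\rho_j)\le\Phi(\rho_j,\lambda_j\rho_j)$. It follows that
\[
\Rev_\infty\le\sum_j\Phi(\rho_j,\lambda_j\rho_j)\le J(\psi)+\frac{4M(J(\psi)+M)}{v_0\sqrt{N-1}}.
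\]
Let $J(\psi)$ decrease to $\Rev_N$, and note that $\Rev_N\le M$ by Proposition~\ref{p:main}. \hfill\qedsymbol

\section{Proof of Proposition \ref{p:linear}}\label{ap:linear}

Throughout, $\ell\triangleq g'/g=(N-1)/x-1$. Assumption~\ref{a:main} holds because $\phi=0$ gives $V\ge H(0)>0$.

\subsection*{Regularity for large $N$}

Write $d=N-1$ and $x=d(1+z)$. By Stirling's formula, $\sup g=g(d)\le(2\pi d)^{-1/2}$. Since $z-\ln(1+z)\ge\frac14\min\{z^2,|z|\}$ for $z>-1$,
\[
g(x)\le g(d)\exp\big(-\tfrac d4\min\{z^2,|z|\}\big).
\]
Also, $xg(x)/N$ is the Gamma density of shape $N+1$. These facts give, uniformly in $x$,
\begin{equation}\label{e:gamma}
g=O(N^{-1/2}),\qquad(x-d)^2g=O(N^{1/2}),\qquad xg=O(N^{1/2}).
\end{equation}
In particular, $\sup h\le t_0$ for large $N$.

Suppose that $\sup h\le t_0$. We have $h=g\cdot q(G)$, where $q=1/(f\circ F^{-1})$ is $C^2$ on $[0,1]$. The share $\alpha$ is a $C^2$ function of $h$ that vanishes at zero. Using $g\le1$ and $g''=g(\ell^2+\ell')$, we get
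\[
\alpha=O(g),\qquad\alpha'=O(g|\ell|+g^2),\qquad\alpha''=O\big(g(\ell^2+|\ell'|+g^2)\big),
\]
with constants that depend only on $F$, $c$, and $t_0$. Now $\mu=1+\ell-\alpha'-\ell\alpha$, so $\mu'=\ell'-\alpha''-\ell\alpha'-\ell'\alpha$. Since $x^2\ell^2=(x-d)^2$ and $x^2\ell'=-d$, \eqref{e:gamma} yields
\begin{equation}\label{e:mu}
x^2\mu'(x)=-d+O\big(g\,[(x-d)^2+d+x^2g^2]\big)=-(N-1)+O(N^{1/2}).
\end{equation}
This is negative for large $N$, which proves part (i).

\subsection*{The upper bound}

Fix a permitted contract, and let $e(\theta)$ be the winner's effort. Then $V(\theta)=\max_e\{W(\theta+e)-c(e)\}$, where $W(z)=\E[z+\xi-\phi(z+\xi)]$ is nondecreasing and $1$-Lipschitz. Hence $V$ is also nondecreasing and $1$-Lipschitz.

If $e(\theta)>0$, then in state $\theta+\delta$ the winner can reproduce the same distribution of returns with effort $e(\theta)-\delta$. Thus $V(\theta+\delta)\ge V(\theta)+c(e(\theta))-c(e(\theta)-\delta)$ for small $\delta>0$. It follows that $V'(\theta)\ge c'(e(\theta))$ almost everywhere; where $e(\theta)=0$ this holds because $c'(0)=0$. Since $R+V=\theta+e-c(e)$, for almost every $\theta$ and all $t\ge0$,
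\begin{equation}\label{e:pointwise}
R(\theta)+V(\theta)-tV'(\theta)\le\theta+H(t).
\end{equation}
The right side is nonnegative. So \eqref{e:pointwise} also holds for not selling and for pure cash charges, and by linearity it holds on all of $\K$.

Define a signal law by $\psi_k(w(x))=Q_k(x)/m_k$, with the Poisson weights of Lemma~\ref{l:poisson}, and put $\tau_k=gQ_k$. Then
\[
m_k\psi_{k+1}(w(x))=\frac{Cx}{k+N}\,Q_k(x),\qquad(x\tau_k)'=\big(k+N-(C+1)x\big)\tau_k.
\]
For $(R,V)\in\K$, these identities and an integration by parts give
\begin{align}
m_k\E\big[\psi_kR+(C+1)(\psi_k-\psi_{k+1})V\big]
&=\int\Big(\tau_k\,(R+V)(w)+\frac C{k+N}(x\tau_k)'\,V(w)\Big)dx\nonumber\\
&=\int\tau_k\Big((R+V)(w)-\frac{Cx\,h(x)}{k+N}V'(w)\Big)dx.\label{e:virtual}
\end{align}
Apply \eqref{e:pointwise} and sum over $k$. By Lemma~\ref{l:poisson},
\[
\Rev_N\le\up_{C+1}(\psi)\le\E[\Theta]+\E\Big[H\Big(\frac{CZ}{K+N}\,h(Z)\Big)\Big],
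\]
where $K$ is Poisson with mean $CZ$ conditional on $Z$. As $C\to\infty$, $CZ/(K+N)\to1$ in probability. Since $H$ is bounded and continuous, \eqref{e:closed} follows.

For a one-time payment, $R+V=\theta+H(0)$ and $V'=1$. The same argument applied to \eqref{e:virtual}, with not selling as the other option, gives the bound in part (iv). For $t>0$ we have $H(t)>H(0)-t$. Indeed, at the efficient effort the maximand defining $H(t)$ equals $H(0)-t$ and has derivative $-tc''<0$. Also $w(Z)+H(h(Z))>0$ almost surely. This proves the strict inequality in part (iv).

\subsection*{The optimal auction}

Suppose the problem is regular. Write $e(x)=e^*(h(x))$ and $s(x)=e(x)-c(e(x))$, and define
\[
\omega(x)\triangleq s(x)+\int_0^x(w(z)-\theta_0)\mu'(z)\,dz,\qquad
p(x)\triangleq\frac1{g(x)}\int_0^xg(z)\big(\omega(z)-\E[\omega(Z)]\big)\,dz.
\]
The initial payment is
\begin{equation}\label{e:price}
P(x)\triangleq\theta_0+\frac{p(x)+\beta(x)e(x)-c(e(x))}{\beta(x)}.
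\end{equation}

These functions are bounded. For fixed $N$, \eqref{e:mu} gives $\mu'=O(x^{-2})$, while $w-\theta_0=O(\min\{x^N,1\})$. Hence $\omega$ is bounded. The integrand defining $p$ has total integral zero, so
\[
p=O\big(\min\{G,1-G\}/g\big)=O(\min\{x,1\}).
\]
Therefore $p'=\omega-\E[\omega(Z)]-\ell p$ is bounded. The derivative $\beta'$ is bounded, $\beta(0+)=1$, and $\beta$ is bounded away from zero.

Under the PLSC with share $\alpha(x)$ and initial payment $P(x)$, the winner's unique optimal effort is $e(x)$, and
\[
V(x,\theta)=\beta(x)(\theta-\theta_0)-p(x),\qquad R(x,\theta)=\theta+s(x)-V(x,\theta).
\]
Substituting in \eqref{e:Lx} gives
\begin{align}
\Lambda(x,\theta)&=\theta+s+(\theta-\theta_0)\frac{(g\beta)'}g-\frac{(gp)'}g\label{e:lam}\\
&=\theta_0+(\theta-\theta_0)\mu(x)-\int_0^x(w-\theta_0)\mu'\,dz+\E[\omega(Z)].\nonumber
\end{align}
Thus $\partial\Lambda/\partial x=(\theta-w(x))\mu'(x)$. Since $\mu'\le0$ and $w$ is increasing, for $\theta\in(\theta_0,\theta_1)$ the function $\Lambda(\cdot,\theta)$ is minimized where $w(x)=\theta$. Integrating \eqref{e:lam} by parts,
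\[
\E\big[\inf_x\Lambda(x,\Theta)\big]=\E[\Lambda(Z,w(Z))]=\E[\Theta]+\E[s(Z)-\beta(Z)h(Z)]=\E[\Theta]+\E[H(h(Z))].
\]
By Lemma~\ref{l:parts}, $\Rev_N$ is at least this number, which completes part (ii). The same lower bound holds if $\K$ is replaced by the convex hull of these PLSCs, the PLSC $\phi=0$, and $(0,0)$. Proposition~\ref{p:main} for that family gives the statement about finitely many bids in part (iii).

It remains to treat real bids. In equilibrium, no buyer gains by always adding $\delta>0$ to his bid. Add these $N$ inequalities and divide by $\delta$, as in Lemma~\ref{l:lower}. Revenue is then at least $\E[\Lambda^\delta(x,\Theta)]$, where $x$ is the equilibrium aggregate bid, $\Lambda^\delta(0,\theta)=NV(\delta,\theta)/\delta$, and, for $x>0$,
\[
\Lambda^\delta(x,\theta)=R(x,\theta)+\frac{V(x+\delta,\theta)-V(x,\theta)}\delta+\frac{(N-1)V(x+\delta,\theta)}{x+\delta}.
\]
The function $V$ is Lipschitz in $x$, uniformly in $\theta$, and $V(0+,\theta)=\theta-\theta_0\ge0$. Hence $\Lambda^\delta$ is bounded below uniformly in $\delta$. As $\delta\to0$, it converges to $\Lambda(x,\theta)$ for $x>0$, and to $+\infty$ for $x=0$ and $\theta>\theta_0$. By Fatou's lemma, revenue is at least $\E[\inf_x\Lambda(x,\Theta)]=\Rev_N$. \hfill\qedsymbol

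\begin{thebibliography}{99}

\bibitem{ahw13} V. Abhishek, B. Hajek, and S. R. Williams. Auctions with a profit sharing contract. \emph{Games and Economic Behavior}, 77:247--270, 2013. arXiv:1102.3195.

\bibitem{ahw15} V. Abhishek, B. Hajek, and S. R. Williams. On bidding with securities: Risk aversion and positive dependence. \emph{Games and Economic Behavior}, 90:66--80, 2015.

\bibitem{bbm16} D. Bergemann, B. Brooks, and S. Morris. Informationally robust optimal auction design. Cowles Foundation Discussion Paper 2065, 2016.

\bibitem{bbm17} D. Bergemann, B. Brooks, and S. Morris. First-price auctions with general information structures: Implications for bidding and revenue. \emph{Econometrica}, 85:107--143, 2017.

\bibitem{bd21} B. Brooks and S. Du. Optimal auction design with common values: An informationally robust approach. \emph{Econometrica}, 89:1313--1360, 2021.

\bibitem{bd23} B. Brooks and S. Du. Robust mechanisms for the financing of public goods. Working paper, 2023.

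\bibitem{bd24a} B. Brooks and S. Du. On the structure of informationally robust optimal mechanisms. \emph{Econometrica}, 92:1391--1438, 2024a.

\bibitem{bd24b} B. Brooks and S. Du. Dual reductions and the first-order approach for informationally robust mechanism design. Working paper, 2024b.

\bibitem{bdf25} B. Brooks, S. Du, and J. Feffer. Compound proportional auctions. Working paper, 2025.

\bibitem{bk02} J. Bulow and P. Klemperer. Prices and the winner's curse. \emph{RAND Journal of Economics}, 33:1--21, 2002.

\bibitem{c15} G. Carroll. Robustness and linear contracts. \emph{American Economic Review}, 105:536--563, 2015.

\bibitem{cm88} J. Cr\'emer and R. P. McLean. Full extraction of the surplus in Bayesian and dominant strategy auctions. \emph{Econometrica}, 56:1247--1257, 1988.

\bibitem{dks05} P. M. DeMarzo, I. Kremer, and A. Skrzypacz. Bidding with securities: Auctions and security design. \emph{American Economic Review}, 95:936--959, 2005.

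\bibitem{du18} S. Du. Robust mechanisms under common valuation. \emph{Econometrica}, 86:1569--1588, 2018.

\bibitem{fan53} K. Fan. Minimax theorems. \emph{Proceedings of the National Academy of Sciences}, 39:42--47, 1953.

\bibitem{g52} I. L. Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the American Mathematical Society}, 3:170--174, 1952.

\bibitem{h85} R. G. Hansen. Auctions with contingent payments. \emph{American Economic Review}, 75:862--865, 1985.

\bibitem{lt87} J.-J. Laffont and J. Tirole. Auctioning incentive contracts. \emph{Journal of Political Economy}, 95:921--937, 1987.

\bibitem{mr84} E. Maskin and J. Riley. Optimal auctions with risk averse buyers. \emph{Econometrica}, 52:1473--1518, 1984.

\bibitem{mm86} R. P. McAfee and J. McMillan. Bidding for contracts: A principal-agent analysis. \emph{RAND Journal of Economics}, 17:326--338, 1986.

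\bibitem{m07} C. Mezzetti. Mechanism design with interdependent valuations: Surplus extraction. \emph{Economic Theory}, 31:473--488, 2007.

\bibitem{r88} J. G. Riley. Ex post information in auctions. \emph{Review of Economic Studies}, 55:409--429, 1988.

\bibitem{wwx26} D. Wang, R. Wang, and X. Xu. Optimal linear-payment auction design with aftermarket collaboration. arXiv:2604.17923, 2026.

\bibitem{w87} R. Wilson. Game-theoretic analyses of trading processes. In T. F. Bewley, editor, \emph{Advances in Economic Theory: Fifth World Congress}. Cambridge University Press, 1987.

\end{thebibliography}

\end{document}
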